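\documentclass[11pt]{article}
\usepackage[square,numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\bX}{\mathbb X}\newcommand{\bY}{\mathbb Y}
\newcommand{\bR}{\mathbb R}\newcommand{\bE}{\mathbb E}
\newcommand{\GW}{\mathsf{GW}}\newcommand{\Dv}{\mathsf D_\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
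\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{Existence, Uniqueness and Lipschitz Stability of\\ Gromov--Wasserstein Maps between Nearly Isometric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimizer of the Gromov--Wasserstein (GW) problem is read as an alignment of two metric measure spaces. The problem is nonconvex, and the general theorems on uniqueness and stability of this alignment require strong regularization. We show that the problem with quadratic loss is well posed near isometric pairs, with weak regularization or none. For two closed Riemannian manifolds of bounded geometry at small GW distance, the optimal coupling is induced by a $C^{1,\beta}$ diffeomorphism and is unique up to the symmetries of the source. This is a local solution of Sturm's problem of finding a Brenier--McCann theorem for the GW distance. The optimal map is Lipschitz stable, with respect to the GW distance itself, under arbitrary perturbations of both spaces. Empirical GW couplings recover it at the sharp mean squared rate, which is $n^{-2/d}$ in dimension $d\ge3$. For entropy and Tsallis regularization, on manifolds and on Euclidean domains, we prove uniqueness up to symmetry and Lipschitz stability under uniformly small perturbations, with constants that stay bounded as the regularization vanishes.
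\end{abstract}

\section{Introduction}

Let $\bX=(\cX,d_\cX,\mu)$ and $\bY=(\cY,d_\cY,\nu)$ be compact metric spaces with fully supported probability measures. Fix $s\ge1$ and write $a=d_\cX^s$, $b=d_\cY^s$. The $(2,s)$-Gromov--Wasserstein (GW) distance \cite{Mem,Sturm} is given by
\[
\GW(\bX,\bY)^2:=\min_{\pi\in\Pi(\mu,\nu)}\cE(\pi),\qquad
\cE(\pi):=\iint\bigl(a(x,x')-b(y,y')\bigr)^2\,d\pi(x,y)\,d\pi(x',y'),
\]
where $\Pi(\mu,\nu)$ is the set of couplings. The case $s=1$ is M\'emoli's original distance, and $s=2$ is the usual choice for Euclidean data. In computations one often adds a divergence \cite{PCS,LiChen} and minimizes
\begin{equation}\label{eq:F}
\cF_\eps(\pi):=\cE(\pi)+\eps\,\Dv(\pi,\mu\otimes\nu),\qquad
\Dv(P,P'):=\int\varphi\Bigl(\frac{dP}{dP'}\Bigr)dP'.
\end{equation}
Here $\Dv(P,P')=+\infty$ unless $P\ll P'$, and the divergence term is omitted when $\eps=0$.

In shape matching and data alignment, the output of interest is the minimizer. One wants to know whether it is a map, whether it is unique, and whether it survives sampling and noise. Sturm \cite[Challenge~3.6]{Sturm} asked for a counterpart of the theorems of Brenier \cite{Brenier} and McCann \cite{McCann} on optimal maps; see also \cite{MN,DLV}. We know of no earlier result of this kind for geodesic distances that holds on an open set of pairs of manifolds.

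Li and Chen \cite{LiChen} prove uniqueness and H\"older stability of the minimizer of \eqref{eq:F} under a curvature domination condition, which they verify for large $\eps$. Large $\eps$, however, pulls the minimizer toward $\mu\otimes\nu$. For Tsallis powers above two, their sufficient condition even forces the optimal density to be bounded away from zero. Sharp correspondences arise for small $\eps$, where $\cF_\eps$ is not convex. We answer the three questions in that regime, including $\eps=0$, when the two spaces are nearly isometric.

\subsection{Overview of the main results}

\begin{assumption}[Divergence regularizer]\label{as:phi}
Throughout, $\varphi(t)=t\log t$, or $\varphi(t)=(t^\alpha-1)/\alpha$ for some $\alpha>1$.
\end{assumption}

Fix $d\ge2$ and $K\ge1$. Let $\mathfrak M(d,K)$ be the class of closed connected smooth Riemannian $d$-manifolds, with geodesic distance and a probability measure $e^{-V}\vol$, such that
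\[
|\sec|\le K,\qquad \operatorname{diam}\le K,\qquad \text{total volume}\ge1/K,\qquad \operatorname{Lip}(V)\le K .
\]
Every closed connected Riemannian manifold with a positive Lipschitz density belongs to such a class.

\begin{assumption}[$\delta$-close pair]\label{as:close}
One of the following holds.
\begin{itemize}
\item[(R)] $\bX,\bY\in\mathfrak M(d,K)$ and $\GW(\bX,\bY)\le\delta$.
\item[(E)] $\cX,\cY\subset\bR^d$ carry the Euclidean distance. The set $\cX$ is the closure of a bounded connected open set with Lebesgue-null boundary, and $\mu$ has a continuous positive density on $\cX$. The measure $\nu$ has a density bounded by $K$, and $W_\infty(\mu,\nu)\le\delta$.
\end{itemize}
\end{assumption}

Let $\cG$ be the compact group of measure-preserving isometries of $\bX$. It acts on couplings by $I\pi:=(I,\id)_\#\pi$ and leaves $\cF_\eps$ invariant. We make no assumption on $\cG$, so round spheres and flat tori are allowed.

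\subsubsection{Optimal maps}
In case (R), if $\delta$ is small, every minimizer of $\cE$ has the form
\[
\pi=(\id,T)_\#\mu,\qquad T:\cX\to\cY\ \text{ a $C^{1,\beta}$ diffeomorphism}.
\]
This is Theorem~\ref{thm:map}. Any $\beta\in(0,1)$ is allowed, and $\delta$ depends only on $d,K,s,\beta$. For a smaller $\delta$, depending also on $\bX$, the optimal maps are exactly $T\circ I$ with $I\in\cG$ (Corollary~\ref{cor:unique}).

A minimizer solves a linear transport problem whose cost is an average of functions of distances. Each of these functions is singular on a cut locus. The main geometric input, Lemma~\ref{lem:dist}, shows that the average nevertheless has a Lipschitz mixed derivative.

\subsubsection{Quantitative stability of optimizers}
In both cases (R) and (E), Theorem~\ref{thm:growth} gives the quadratic growth bound
\begin{equation}\label{eq:intro-growth}
\min_{I\in\cG}W_1(\theta,I\pi)^2\le C\bigl(\cF_\eps(\theta)-\cF_\eps(\pi)\bigr),
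\qquad\theta\in\Pi(\mu,\nu),\quad 0\le\eps\le\delta,
\end{equation}
for every minimizer $\pi$, with $C$ independent of $\eps$. We prove it for a stronger, conditional distance, and deduce Lipschitz stability (Theorem~\ref{thm:stab}). If the two spaces are perturbed with uniform distortion $\Delta$, the minimizer moves by $O(\Delta)$. In case (R) with $\eps=0$, it is enough that the perturbations have size $\Delta$ in the GW distance.

The source of convexity differs from that in \cite{LiChen}. We write the excess in \eqref{eq:intro-growth} as the excess $\cB$ of the linearized problem plus a quadratic remainder. For small $\eps$ the two terms have the same order, and they cancel along symmetries. We therefore need a lower bound on $\cB$ with the exact constant. We obtain it by testing the conditional law at $x$ in the variational problem attached to a nearby point. The error is a second difference of a semiconcave function, and only its integral enters. Hessians of uniformly semiconcave functions converge weakly under uniform convergence, so the constant can be computed without regularity of the minimizer, and in the same way for all the divergences. In the limit the excess is bounded below by
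\[
\iint\bigl(\nabla_1a(x,x')\cdot\xi(x)+\nabla_2a(x,x')\cdot\xi(x')\bigr)^2\,d\mu(x)\,d\mu(x'),
\]
where $\xi$ is a vector field with $\dv(\xi\mu)=0$. This form vanishes only when $\xi$ generates symmetries.

\subsubsection{Sample complexity}
Let $\hat\pi$ minimize \eqref{eq:F} between the empirical measures of two independent samples of size $n$. In case (R) with $d\ge3$, Theorem~\ref{thm:sample} gives
\[
\bE\min_{I\in\cG}\int d_\cY\bigl(y,T(Ix)\bigr)^2\,d\hat\pi(x,y)\le C\Bigl(n^{-2/d}+\eps\,\frac{\varphi(n)}n\Bigr).
\]
For $d=2$ the first term is $(\log n)/n$. When $\cG$ is trivial and $\eps=0$, no coupling of the two samples has an error of smaller order.

All these results are local. The constants $\delta$ and $C$ come from compactness and are not explicit. We treat only the quadratic loss, and we claim nothing for spaces that are far apart, where the experiments of \cite{DLV} indicate that optimal maps can fail to exist.

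\subsection{Related literature}

\paragraph{Exact GW problems.}
For squared Euclidean distances, optimal maps exist between rotationally invariant densities \cite{Sturm}. For general compactly supported densities, Dumont, Lacombe and Vialard \cite{DLV} obtain an optimal coupling on two graphs. They also obtain maps for the inner product variant, extending \cite{Vayer}, and monotone maps on the line under additional hypotheses. Their argument is adapted to multilinear costs in \cite{SWWD}. These proofs use polynomial formulas that have no analogue for geodesic distances. Rates for the empirical GW \emph{value} were found in \cite{ZGMS}, and Leung, Okada and Wong \cite{LOW} extend them to general exponents and to manifolds. Our rates concern the minimizer.

\paragraph{Regularized GW problems.}
Conditions on $\eps$ that ensure convexity or uniqueness in entropic GW appear in \cite{RGK,RMPG}. The closest result to ours is \cite[Theorem~3.6]{LiChen}. It holds on general spaces, for general exponents, under curvature domination. In $W_1$ its H\"older exponent is $1/2$ for entropy and $1/\max\{2,\alpha\}$ for Tsallis regularization. Like that paper, we transfer couplings by the shadows of Eckstein and Nutz \cite{EN}.

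\paragraph{Related advances in OT problems.}
We use several ideas from linear optimal transport (OT). That the excess cost controls the distance to a Lipschitz optimal map is due to Ambrosio and Gigli \cite{Gigli}; it underlies the statistical results of \cite{HR,MBNW}. Integrated second-order bounds for semiconcave potentials were used in entropic OT by Carlier, Pegon and Tamanini \cite{CPT}. Perturbative regularity for general costs is developed in \cite{DF}, and \cite{OPR} shows that the relevant quantity is the H\"older norm of the mixed derivative. Those theorems assume a $C^2$ cost, which we do not have, so we use a continuity method in the spirit of \cite{Delanoe}. Proving a stability inequality by compactness, after projecting onto the orbit of minimizers, follows Bianchi and Egnell \cite{BE}.

\subsection{Notations}
The letter $M$ denotes a closed connected smooth $d$-manifold with a fixed finite atlas of coordinate balls. A fixed smooth background metric defines $\dist$, $\vol$, $\exp$ and all norms. For a function of two points, $\nabla_1$ and $\nabla_2$ are the partial differentials. We write $\pi_x$ and $\pi^y$ for the conditional laws of a coupling given $x$ and given $y$, and $\pi_\Delta:=(\id,\id)_\#\mu$. Products carry the sum of the two distances. The constant $C$ may change from line to line.

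\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects background and three preliminary lemmas, which are proved in Appendix~\ref{app}. Section~\ref{sec:map} constructs the optimal maps. Section~\ref{sec:stab} proves uniqueness and stability, and Section~\ref{sec:sample} treats samples.

\section{Background and preliminaries}\label{sec:prelim}

\subsection{Background on the linearized problem}

Minimizers of $\cF_\eps$ exist for every $\eps\ge0$ \cite[Proposition~2.3]{LiChen}. A coupling with $\cE=0$ is induced by a measure-preserving isometry \cite{Mem}. Given $\pi\in\Pi(\mu,\nu)$, put
\[
c_\pi(x,y):=2\int\bigl(a(x,x')-b(y,y')\bigr)^2d\pi(x',y').
\]
For $\theta\in\Pi(\mu,\nu)$ the measure $\sigma=\theta-\pi$ has zero marginals, so
\begin{equation}\label{eq:expand}
\cE(\theta)-\cE(\pi)=\int c_\pi\,d\sigma-2\iint ab\,d\sigma\,d\sigma .
\end{equation}
Every minimizer $\pi$ of $\cF_\eps$ solves the problem
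\begin{equation}\label{eq:OT}
\min_{\theta\in\Pi(\mu,\nu)}\int c\,d\theta+\eps\,\Dv(\theta,\mu\otimes\nu)
\end{equation}
with $c=c_\pi$; see \cite[Section~1.1.2]{DLV} and \cite[Lemma~2.2]{LiChen}.

We use the following form of duality for a Lipschitz cost $c$; see \cite[Theorem~5.10]{Villani} and \cite[Section~2.1]{LiChen}. There are potentials $u,v$, with Lipschitz constants at most that of $c$, such that $R(x,y):=c(x,y)-u(x)-v(y)$ has these properties. If $\eps=0$, then $R\ge0$ on $\cX\times\cY$, and the solutions of \eqref{eq:OT} are the couplings carried by $\{R=0\}$. If $\eps>0$, the solution is unique, and its density with respect to $\mu\otimes\nu$ is
\begin{equation}\label{eq:density}
p_*=e^{-R/\eps-1}\quad\text{(entropy)},\qquad p_*=(-R/\eps)_+^{1/(\alpha-1)}\quad\text{(Tsallis)}.
\end{equation}
In either case $p_*$ minimizes $p\mapsto Rp+\eps\varphi(p)$ on $[0,\infty)$.

\subsection{Preliminaries}

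The differential of the distance jumps across the cut locus. Part (ii) of the next lemma says that it is Lipschitz on average.

\begin{lemma}[Averaged regularity of the distance]\label{lem:dist}
Let $h$ be a smooth metric on $M$ with $|\sec_h|\le K$, such that $h$ and $h^{-1}$ have $C^1$ norm at most $K$. Let $a=d_h^s$. There is $C=C(M,K,s)$ with the following properties.
\begin{itemize}
\item[(i)] For every $z$, the function $a(\cdot,z)$ is $C$-Lipschitz and its differential has $BV$ norm at most $C$. At distance more than $\rho$ from $z$, it is semiconcave with a constant depending only on $M,K,s,\rho$.
\item[(ii)] For all $x,\tilde x$ in a chart and $i=1,2$,
\[
\int_M|\nabla_ia(x,z)-\nabla_ia(\tilde x,z)|\,d\vol(z)\le C|x-\tilde x| .
\]
\end{itemize}
\end{lemma}

Our arguments proceed by contradiction, along sequences of the following kind.

\begin{definition}[Tame sequence]\label{def:tame}
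Let $c_j$ be costs on $M\times M$, and let $\mu_j,\nu_j$ be probability measures on $M$ with uniformly bounded densities and supports $\cX_j,\cY_j$. The sequence is \emph{tame} if:
\begin{itemize}
\item[(a)] $\mu_j$ and $\nu_j$ converge weakly to the same measure $\mu$, whose support $\cX$ is the closure of a connected open set, and $\cX_j,\cY_j\to\cX$ in Hausdorff distance;
\item[(b)] $c_j$ is bounded in $C^{1,1}$, and $A_j:=-\frac14\nabla_1\nabla_2c_j$ is bounded in $C^{0,1}$;
\item[(c)] $c_j$ converges uniformly to a function $c\ge0$ that vanishes on the diagonal and nowhere else on $\cX\times\cX$, and the bilinear form $A(x):=\lim_jA_j(x,x)$ is symmetric and positive definite for every $x\in M$.
\end{itemize}
\end{definition}
By (b) and the Arzel\`a--Ascoli theorem, uniform convergence of $c_j$ implies uniform convergence of $A_j$. In particular, $A$ is Lipschitz.

\begin{lemma}[Reduction to one manifold]\label{lem:reduce}
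Let $(\bX_j,\bY_j)$ satisfy Assumption~\ref{as:close} with $\delta_j\to0$, where $\bX_j$ is fixed in case \textup{(E)}. Let $0\le\eps_j\to0$, and let $\pi_j$ minimize $\cF_{\eps_j}$. Along a subsequence, $\bX_j$ and $\bY_j$ can be identified, by measure-preserving isometries, with subsets of $(M,g_j)$ and $(M,h_j)$ so that:
\begin{itemize}
\item[(i)] $g_j,h_j$ are smooth, have $|\sec|\le K$, and converge in $C^1$ to the same metric $g$;
\item[(ii)] $\cF_{\eps_j}(\pi_j)\to0$, $\pi_j\to\pi_\Delta$ weakly, and $(c_{\pi_j},\mu_j,\nu_j)$ is tame;
\item[(iii)] in case \textup{(R)}, the densities of $\mu_j,\nu_j$ are uniformly Lipschitz and bounded below on $M$.
\end{itemize}
If $\bX_j=\bX$ is fixed, we can take $g_j=g$ and $\mu_j=\mu$, and then
\begin{equation}\label{eq:A}
A(x)=\int\nabla_1a(x,z)\otimes\nabla_1a(x,z)\,d\mu(z),\qquad a=d_g^s .
\end{equation}
\end{lemma}

\begin{lemma}[Localization]\label{lem:local}
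Consider a tame sequence and $0\le\eps_j\to0$. Let $\pi_j$ solve \eqref{eq:OT}, with potentials $u_j,v_j$. Assume $\pi_j\to\pi_\Delta$, which is automatic if $\eps_j=0$.
\begin{itemize}
\item[(i)] After adding opposite constants to $u_j$ and $v_j$, we have $\sup_{\cX_j}|u_j|+\sup_{\cY_j}|v_j|\to0$.
\item[(ii)] For every $\rho>0$ there is $\kappa>0$ such that, for large $j$, $R_j(x,y)\ge\kappa$ whenever $(x,y)\in\cX_j\times\cY_j$ and $\dist(x,y)\ge\rho$.
\item[(iii)] There is $\rho_0>0$ such that, for large $j$ and all $x$, the map $\nabla_1c_j(x,\cdot)$ is injective on the ball $B(x,\rho_0)$. If $\eps_j=0$ and $j$ is large, $\pi_j$ is the only solution of \eqref{eq:OT}, and it is induced by a map.
\end{itemize}
\end{lemma}

\section{Existence and regularity of Gromov--Wasserstein maps}\label{sec:map}

We first treat the linear problem. Fix $\beta\in(0,1)$.

\begin{proposition}\label{prop:reg}
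Consider a tame sequence whose densities are uniformly Lipschitz and bounded below on $M$, and let $\eps_j=0$. For large $j$, the solution of \eqref{eq:OT} is induced by a $C^{1,\beta}$ diffeomorphism $T_j$. Moreover, $T_j\to\id$ in $C^1$, and
\begin{equation}\label{eq:detach}
R_j(z,y)\ge C^{-1}\dist(y,T_jz)^2\qquad(z,y\in M),
\end{equation}
with $C$ independent of $j$.
\end{proposition}

\begin{proof}
\textit{Step 1: a priori estimate.}
Suppose that the costs $c_j$ and the densities $f_j,f_j'$ are smooth. Suppose also that the optimal maps $T_j$ are smooth, with $\|T_j-\id\|_{C^1}\le\eta_0$. The number $\eta_0$ will depend only on the uniform bounds for the data and on a lower bound for $A$. We take it small enough that $T_j$ is a diffeomorphism.

The potential satisfies $\nabla u_j(x)=\nabla_1c_j(x,T_jx)$ and is therefore smooth. In coordinates,
\begin{equation}\label{eq:system}
\nabla_1^2c_j(x,T_jx)-\nabla^2u_j=4A_j(x,T_jx)\,DT_j,\qquad \det DT_j=\frac{f_j}{f_j'\circ T_j}.
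\end{equation}
In particular $A_j(x,T_jx)DT_j$ is symmetric. Fix $x_0$ and change coordinates linearly so that $A(x_0)$ is the identity matrix $\mathrm{Id}$. On $B(x_0,2\rho)$, write $T_j(x)=x+w(x)$ and $A_j(x,T_jx)=\mathrm{Id}+E(x)$. Then $|E|\le C(\rho+\eta_0)+o(1)$, and $E$ is uniformly Lipschitz. By \eqref{eq:system},
\[
Dw-Dw^\top=(E+E\,Dw)^\top-(E+E\,Dw),\qquad
\dv w=\frac{f_j}{f_j'\circ T_j}-1-P(Dw),
\]
where $P$ is a polynomial with no constant or linear term. Now $\Delta w=\nabla\dv w+\dv(Dw-Dw^\top)$. The interior Schauder estimate for the Laplacian with right side in divergence form \cite[Section~4.5]{GT} gives, for the H\"older seminorms,
\[
[Dw]_{\beta,B(x_0,\rho)}\le C\bigl(\rho+\eta_0+o(1)\bigr)[Dw]_{\beta,B(x_0,2\rho)}+C_\rho ,
\]
with $C$ independent of $\rho$. Taking the supremum over $x_0$ yields
\[
\|T_j\|_{C^{1,\beta}}\le C\bigl(\rho+\eta_0+o(1)\bigr)\|T_j\|_{C^{1,\beta}}+C_\rho .
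\]
For small $\rho$ and $\eta_0$ the first term on the right is absorbed, so $\|T_j\|_{C^{1,\beta}}\le C$ for large $j$. By Lemma~\ref{lem:local}(ii), $T_j\to\id$ uniformly. Interpolation then gives convergence in $C^1$.

\textit{Step 2: continuity method.}
For general data, choose smooth costs $c_{j,k}$ and smooth probability densities $f_{j,k},f_{j,k}'$ within uniform distance $1/(j+k)$ of $c_j,f_j,f_j'$. We smooth the costs by convolution in product charts, using a product partition of unity. This preserves the bounds in Definition~\ref{def:tame}(b) up to a constant. Let $\iota$ be a smooth embedding of $M$ in a Euclidean space. For $\tau\in[0,1]$, consider the cost and the two densities
\[
c^\tau=(1-\tau)|\iota(x)-\iota(y)|^2+\tau c_{j,k}(x,y),\qquad f_{j,k},\qquad(1-\tau)f_{j,k}+\tau f'_{j,k}.
\]
For any choice of $k=k_j$ and $\tau=\tau_j$, these data are tame along a subsequence. Their bounds, including the lower bound for $A$, do not depend on the choice. Hence there is $j_0$ such that the following holds for all $j\ge j_0$, all $k$ and all $\tau$. The conclusions of Lemma~\ref{lem:local}(iii) are valid; $R$ vanishes only where $\dist(x,y)<\rho_0$; and a smooth optimal map with $\|T-\id\|_{C^1}\le\eta_0$ satisfies
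\begin{equation}\label{eq:improve}
\|T-\id\|_{C^1}\le\eta_0/2,\qquad\|T\|_{C^{1,\beta}}\le C .
\end{equation}
Fix $j\ge j_0$ and $k$. Let $\mathcal T$ be the set of $\tau$ for which such a map exists. The identity shows that $0\in\mathcal T$.

The set $\mathcal T$ is closed. Indeed, by \eqref{eq:improve} a limit of such maps is an optimal $C^{1,\beta}$ map. Its potential $u$ is $C^{2,\beta}$, and it solves the Monge--Amp\`ere equation obtained from \eqref{eq:system}, whose data are smooth. The matrix $S:=\nabla_1^2c^\tau(x,Tx)-\nabla^2u$ is positive definite by \eqref{eq:system}, since $\eta_0$ is small. So the equation is elliptic and $u$ is smooth.

The set $\mathcal T$ is open in $[0,1]$. Let $\tau\in\mathcal T$, with map $T$ and potential $u$. For potentials near $u$ and parameters near $\tau$, the relation $\nabla u(x)=\nabla_1c^\tau(x,Tx)$ defines a map near $T$. Consider the pullback of the target density by this map, minus the source density. Its linearization in the potential is
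\[
\dot u\longmapsto-\dv(f_{j,k}S^{-1}\nabla\dot u),
\]
an isomorphism from $C^{2,\beta}/\bR$ onto the $C^{0,\beta}$ functions of mean zero. The implicit function theorem gives measure-preserving maps for nearby parameters, and they are smooth by ellipticity.

We must check that these maps are optimal. At the parameter $\tau$, suppose that $z$ minimizes $c^\tau(\cdot,Tx)-u$. Then $R(z,Tx)=0$ and $\nabla_1c^\tau(z,Tx)=\nabla u(z)=\nabla_1c^\tau(z,Tz)$. Both $Tx$ and $Tz$ lie in $B(z,\rho_0)$, so $Tx=Tz$ and $z=x$. Thus $x$ is the only minimizer, and the Hessian there is $S>0$. By compactness of $M$, this property persists under $C^2$-small perturbations. It implies optimality by duality. Therefore $\mathcal T=[0,1]$.

\textit{Step 3: conclusion.}
Take $\tau=1$ and let $k\to\infty$. By \eqref{eq:improve}, we obtain a $C^{1,\beta}$ diffeomorphism $T_j$ that is optimal for $(c_j,\mu_j,\nu_j)$, with bounded $C^{1,\beta}$ norm. By Lemma~\ref{lem:local} it induces the only solution, and $T_j\to\id$ uniformly, hence in $C^1$.

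To prove \eqref{eq:detach}, write $y=T_jx$. If $z$ is within a small fixed distance of $x$, put $x_t=x+t(z-x)$ in a chart. Then
\[
R_j(z,y)=\int_0^1\bigl[\nabla_1c_j(x_t,T_jx)-\nabla_1c_j(x_t,T_jx_t)\bigr]\cdot(z-x)\,dt\ge C^{-1}|z-x|^2,
\]
because $A_j$ is close to $A(x)$ and $DT_j$ is close to the identity. For the remaining $z$, use Lemma~\ref{lem:local}(ii).
\end{proof}

\begin{theorem}[Optimal GW couplings are diffeomorphisms]\label{thm:map}
There are $\delta>0$ and $C<\infty$, depending only on $d,K,s,\beta$, with the following property. Let $\bX,\bY\in\mathfrak M(d,K)$ satisfy $\GW(\bX,\bY)\le\delta$. Then every minimizer $\pi$ of $\cE$ is induced by a $C^{1,\beta}$ diffeomorphism $T:\cX\to\cY$. Both $T$ and $T^{-1}$ are $2$-Lipschitz, and
\begin{equation}\label{eq:lin-growth}
\int d_\cY(y,Tx)^2\,d\theta\le C\int c_\pi\,d(\theta-\pi)\qquad\text{for all }\theta\in\Pi(\mu,\nu).
\end{equation}
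\end{theorem}

\begin{proof}
Otherwise there are counterexamples $(\bX_j,\bY_j,\pi_j)$ with $\delta=1/j$ and $C=j$. Apply Lemma~\ref{lem:reduce}. Since $\pi_j$ solves \eqref{eq:OT} with cost $c_{\pi_j}$, Proposition~\ref{prop:reg} shows that it is induced by a $C^{1,\beta}$ diffeomorphism $T_j$ for large $j$. As $T_j\to\id$ in $C^1$ and $g_j,h_j\to g$, the Lipschitz constants of $T_j$ and $T_j^{-1}$ tend to one. Finally $\int c_{\pi_j}\,d(\theta-\pi_j)=\int R_j\,d\theta$, so \eqref{eq:detach} gives \eqref{eq:lin-growth} with a bounded constant. This is a contradiction.
\end{proof}

\section{Quantitative stability of Gromov--Wasserstein couplings}\label{sec:stab}

To reach a Lipschitz bound, we need quadratic growth for couplings that also record the points of two perturbed spaces.

\begin{definition}[Extended coupling]
Let $\tilde\cX,\tilde\cY$ be Polish spaces, and write $\bar x=(x,\tilde x)$ and $\bar y=(y,\tilde y)$. An \emph{extended coupling} is a probability measure $\bar\theta$ on $(\cX\times\tilde\cX)\times(\cY\times\tilde\cY)$ under which the law $\theta$ of $(x,y)$ belongs to $\Pi(\mu,\nu)$. Let $\bar\mu,\bar\nu$ be the laws of $\bar x,\bar y$. Let $\theta_{\bar x}$ be the law of $y$ given $\bar x$, and $\theta^{\bar y}$ the law of $x$ given $\bar y$. For $\pi\in\Pi(\mu,\nu)$, set
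\begin{align*}
\cF_\eps(\bar\theta)&:=\cE(\theta)+\eps\,\Dv(\bar\theta,\bar\mu\otimes\bar\nu),\\
N(\bar\theta,\pi)&:=\int W_1(\theta_{\bar x},\pi_x)\,d\bar\mu+\int W_1(\theta^{\bar y},\pi^y)\,d\bar\nu .
\end{align*}
\end{definition}
Ordinary couplings correspond to one-point spaces $\tilde\cX,\tilde\cY$. By convexity, $W_1(\theta,\pi)\le N(\theta,\pi)\le N(\bar\theta,\pi)$. The group $\cG$ acts on the coordinate $x$, with $\cF_\eps(I\bar\theta)=\cF_\eps(\bar\theta)$ and $N(I\bar\theta,I\pi)=N(\bar\theta,\pi)$.

\subsection{The conditional problems}

Suppose that $\cX,\cY\subset M$, and that $\pi$ solves \eqref{eq:OT} for a Lipschitz cost $c$ on $M\times M$. For $z\in M$ and $\varrho\in\cP(\cY)$, define
\[
L_z(\varrho):=\int\bigl(c(z,y)-v(y)\bigr)d\varrho(y)+\eps\,\Dv(\varrho,\nu),\qquad
U(z):=\inf_\varrho L_z(\varrho),\qquad Q(x,z):=L_z(\pi_x)-U(z).
\]
Thus $Q(x,z)\ge0$ is the loss from using, at $z$, the conditional law that belongs to $x$. Exchanging the two marginals defines $U'$ and $Q'$.

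\begin{lemma}\label{lem:cond}
For $\mu$-a.e.\ $x$ we have $L_x(\pi_x)=U(x)$, and the following holds for every $\varrho\in\cP(\cY)$.
\begin{itemize}
\item[(i)] Let $\gamma(dy_0,dy_1)$ have marginals $(\varrho-\pi_x)^-$ and $(\varrho-\pi_x)^+$. For every $z\in M$ and every Borel set $E\subset\cY^2$,
\[
\int_E\bigl[c(x,y_1)-c(z,y_1)-c(x,y_0)+c(z,y_0)\bigr]d\gamma\le L_x(\varrho)-U(x)+Q(x,z).
\]
\item[(ii)] For $0<\tau\le\kappa/2$,
\[
\tau\,|\varrho-\pi_x|\bigl(\{R(x,\cdot)\ge\kappa\}\bigr)\le L_x(\varrho)-U(x)+\tau^2\eps^{-1}e^{-\kappa/(2\eps)},
\]
where the last term is omitted if $\eps=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $L_x(\varrho)<\infty$. If $\eps=0$, then $L_x(\varrho)-L_x(\pi_x)=\int R(x,\cdot)\,d\varrho\ge0$. If $\eps>0$ and $p=d\varrho/d\nu$, then
\[
L_x(\varrho)-L_x(\pi_x)=\int\ell(p)\,d\nu,\qquad \ell(p):=R\,(p-p_*)+\eps\bigl(\varphi(p)-\varphi(p_*)\bigr).
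\]
At each $(x,y)$, the function $\ell$ is convex and nonnegative, and $\ell(p_*)=0$. In both cases $\pi_x$ minimizes $L_x$.

(i) The measure $\varrho_E:=\pi_x+\int_E(\delta_{y_1}-\delta_{y_0})\,d\gamma$ is a probability measure. Its density with respect to $\varrho+\pi_x$ lies pointwise between those of $\pi_x$ and $\varrho$. The formulas above therefore give $L_x(\varrho_E)\le L_x(\varrho)$. The left side of (i) equals
\[
L_x(\varrho_E)-L_z(\varrho_E)-L_x(\pi_x)+L_z(\pi_x),
\]
and $L_z(\varrho_E)\ge U(z)$. This proves (i).

(ii) If $\eps=0$, then $\pi_x$ gives no mass to $\{R\ge\kappa\}$ and the claim is immediate. For Tsallis regularization, on that set $p_*=0$ and $\ell(p)\ge\kappa p$. For entropy, on that set $p_*\le e^{-\kappa/\eps}$, and $\ell(p)=\eps(p\log(p/p_*)-p+p_*)$. Maximizing over $p$ gives
\[
\pm\tau(p-p_*)-\ell(p)\le\eps p_*\bigl(e^{\pm\tau/\eps}-1\mp\tau/\eps\bigr)\le\tau^2\eps^{-1}e^{(\tau-\kappa)/\eps}.
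\]
Integrate over $\{R\ge\kappa\}$ with respect to $\nu$.
\end{proof}

The next lemma supplies the exact constant. For vector fields $\chi,\xi$, write $\cA(\chi,\xi):=\int A(x)[\chi,\xi]\,d\mu$.

\begin{lemma}\label{lem:Q}
Consider the situation of Lemma~\ref{lem:reduce} with $\bX_j=\bX$ fixed. Let $\chi$ be a smooth vector field on $M$ with flow $\Phi_t$, and let $0<t_j\to0$. Then
\[
\int Q_j(x,\Phi_{t_j}x)\,d\mu=2t_j^2\,\cA(\chi,\chi)+o(t_j^2),\qquad
\int Q_j'(y,\Phi_{t_j}y)\,d\nu_j=O(t_j^2).
\]
\end{lemma}

\begin{proof}
Write $t=t_j$, $c_j=c_{\pi_j}$ and $b_j=d_{h_j}^s$. Normalize the potentials as in Lemma~\ref{lem:local}(i). Each $U_j$ is an infimum of functions whose first and second derivatives are uniformly bounded. So the $U_j$ are uniformly Lipschitz and semiconcave. They converge uniformly to
\[
U_\infty(z):=\min_{y\in\cX}c(z,y),\qquad 0\le U_\infty\le C\dist(\cdot,\cX)^2 .
\]
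Indeed, the lower bound on $U_j$ follows from $\Dv\ge0$. For the upper bound, let $\varrho$ be $\nu_j$ conditioned on a small fixed ball around a minimizing point $y$; its divergence stays bounded.

For $\mu$-a.e.\ $x$, the function $Q_j(x,\cdot)$ is differentiable and minimal at $x$. Hence $\nabla U_j(x)=\int\nabla_1c_j(x,y)\,d(\pi_j)_x(y)$, and
\begin{equation}\label{eq:Qsplit}
Q_j(x,\Phi_tx)=t^2H_j(x)+\int\bigl[c_j(\Phi_tx,y)-c_j(x,y)-t\,\nabla_1c_j(x,y)\cdot\chi(x)\bigr]d(\pi_j)_x(y),
\end{equation}
where $H_j:=t^{-2}\bigl(U_j-U_j\circ\Phi_t+t\,\nabla U_j\cdot\chi\bigr)$.

\textit{The first term.} By semiconcavity, $H_j\ge-C_0$ a.e.\ on $M$. Moving the differences onto a smooth test function shows that $H_j\to-\frac12\chi^2U_\infty$ in distributions, where $\chi$ acts as a derivation. So the nonnegative measures $(H_j+C_0)\vol$ have bounded mass and converge weakly to $\Theta:=C_0\vol-\frac12\chi^2U_\infty$.

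In the interior of $\cX$ we have $\Theta=C_0\vol$. For $x\in\partial\cX$, test $\Theta$ against a bump function of radius $2\rho$, on whose support $U_\infty\le C\rho^2$. This gives $\Theta(B(x,\rho))\le C\rho^d$. Since $\partial\cX$ is Lebesgue-null, $\Theta(\partial\cX)=0$. The density of $\mu$ is bounded, and continuous off $\partial\cX$. Hence $\int(H_j+C_0)\,d\mu\to C_0$, that is, $\int H_j\,d\mu\to0$.

\textit{The second term.} Put $P_t(x,x'):=a(\Phi_tx,x')-a(x,x')-t\,\nabla_1a(x,x')\cdot\chi(x)$. The bracket in \eqref{eq:Qsplit} equals
\[
2\int\bigl(a(\Phi_tx,x')-a(x,x')\bigr)^2d\mu(x')+4\int\bigl(a(x,x')-b_j(y,y')\bigr)P_t(x,x')\,d\pi_j(x',y').
\]
Integrate against $\pi_j(dx,dy)$. By \eqref{eq:A} and dominated convergence, the first summand gives $2t^2\cA(\chi,\chi)+o(t^2)$. Parts (ii) and (i) of Lemma~\ref{lem:dist}, respectively, give
\[
\sup_x\int|P_t(x,x')|\,d\mu(x')\le Ct^2,\qquad\sup_{x'}\int|P_t(x,x')|\,d\mu(x)\le Ct^2 .
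\]
Also $|a(x,x')-b_j(y,y')|\le\|a-b_j\|_\infty+C\dist(x,y)+C\dist(x',y')$. So the second summand contributes at most $Ct^2\bigl(\|a-b_j\|_\infty+\int\dist\,d\pi_j\bigr)=o(t^2)$ in absolute value. This proves the first claim.

For the second claim, the analogue of \eqref{eq:Qsplit} gives $Q_j'(y,\Phi_ty)\le t^2(H_j'(y)+C)$. As above, $H_j'+C$ is nonnegative and has bounded integral over $M$. The densities of $\nu_j$ are uniformly bounded, and the claim follows.
\end{proof}

\subsection{Quadratic growth and uniqueness}

\begin{theorem}[Quadratic growth, uniformly in $\eps$]\label{thm:growth}
Fix $\bX$, $K$, $s$ and $\varphi$. There are $\delta>0$ and $C<\infty$ such that the following holds under Assumption~\ref{as:close}, for every $\eps\in[0,\delta]$. If $\pi$ minimizes $\cF_\eps$ over $\Pi(\mu,\nu)$ and $\bar\theta$ is an extended coupling, then some $I\in\cG$ satisfies
\[
N(\bar\theta,I\pi)^2\le C\bigl(\cF_\eps(\bar\theta)-\cF_\eps(\pi)\bigr).
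\]
\end{theorem}

\begin{proof}
Suppose not. Then there are $\bY_j$ and $\eps_j$ admissible for $\delta=1/j$, minimizers $\pi_j$, and extended couplings $\bar\theta_j$, such that
\begin{equation}\label{eq:contra}
\cF_{\eps_j}(\bar\theta_j)-\cF_{\eps_j}(\pi_j)<N(I\bar\theta_j,\pi_j)^2/j\qquad\text{for all }I\in\cG .
\end{equation}
We use Lemma~\ref{lem:reduce} and pass to subsequences without comment. The proof has five steps.

\textit{Step 1: normalization.}
For a signed measure on $M\times M$, let $\|\sigma\|_*:=\sup\{\int F\,d\sigma:\|F\|_{C^2}\le1\}$. Since $\cG$ is compact, we may replace $\bar\theta_j$ by a translate so that $\sigma_j:=\theta_j-\pi_j$ satisfies
\begin{equation}\label{eq:gauge}
\|\sigma_j\|_*\le\|I\theta_j-\pi_j\|_*\qquad\text{for all }I\in\cG .
\end{equation}
The numbers $N_j:=N(\bar\theta_j,\pi_j)$ are bounded, so $\cE(\theta_j)\to0$ by \eqref{eq:contra}. Every weak limit of $\theta_j$ thus lies in the orbit of $\pi_\Delta$. By \eqref{eq:gauge}, $\theta_j\to\pi_\Delta$. Using \eqref{eq:expand}, write
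\begin{equation}\label{eq:excess}
\cF_{\eps_j}(\bar\theta_j)-\cF_{\eps_j}(\pi_j)=\cB_j-2\iint a\,b_j\,d\sigma_j\,d\sigma_j,
\end{equation}
where
\[
\cB_j:=\int c_j\,d\sigma_j+\eps_j\Dv(\bar\theta_j,\bar\mu_j\otimes\bar\nu_j)-\eps_j\Dv(\pi_j,\mu\otimes\nu_j).
\]
Forgetting $\tilde y$ does not increase the divergence, and $\int v_j\,d\sigma_j=0$. Hence
\begin{equation}\label{eq:Bcond}
0\le\int\bigl[L_{j,x}\bigl((\theta_j)_{\bar x}\bigr)-U_j(x)\bigr]d\bar\mu_j\le\cB_j ,
\end{equation}
and the same holds with the marginals exchanged. By \eqref{eq:contra} and \eqref{eq:excess}, $\cB_j\to0$. The left side of \eqref{eq:contra} is nonnegative, since $\cF_{\eps_j}(\bar\theta_j)\ge\cF_{\eps_j}(\theta_j)$, so $N_j>0$. Define
\[
t_j^2:=\cB_j+N_j^2/j,\qquad\text{so that }0<t_j\to0\ \text{ and }\ \cB_j\le t_j^2 .
\]

\textit{Step 2: two representations of $\sigma_j$.}
For each $\bar x$, couple the negative and positive parts of $(\theta_j)_{\bar x}-(\pi_j)_x$ by their normalized product. Integration against $\bar\mu_j$ gives a measure $\gamma_j(dx,dy_0,dy_1)$. Conditioning on $\bar y$ instead gives $\gamma_j'(dy,dx_0,dx_1)$. For bounded $F$,
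\begin{equation}\label{eq:rep}
\int F\,d\sigma_j=\int\bigl[F(x,y_1)-F(x,y_0)\bigr]d\gamma_j=\int\bigl[F(x_1,y)-F(x_0,y)\bigr]d\gamma_j' .
\end{equation}
Fix $\rho>0$ and take $\kappa$ from Lemma~\ref{lem:local}(ii). Apply Lemma~\ref{lem:cond}(ii) with $\tau=kt_j$, for fixed $k$, and integrate using \eqref{eq:Bcond}. This gives
\[
\limsup_j\ t_j^{-1}\gamma_j\bigl(\{\dist(x,y_0)\vee\dist(x,y_1)\ge\rho\}\bigr)\le1/k .
\]
Here $k$ and $\rho$ are arbitrary. So there are $\rho_j\to0$ such that the part of $\gamma_j$ where $\dist(x,y_0)\vee\dist(x,y_1)\ge\rho_j$ has mass $o(t_j)$. Call the remaining part $\gamma_j^0$, and on it put
\[
w:=\exp_x^{-1}y_1-\exp_x^{-1}y_0\in T_xM .
\]
Let $\lambda_j$ and $\Xi_j$ be the $x$-marginals of $t_j^{-1}|w|\gamma_j^0$ and $t_j^{-1}w\,\gamma_j^0$. Thus $\Xi_j$ is a $TM$-valued measure with $|\Xi_j|\le\lambda_j$. Define $\lambda_j',\Xi_j'$ from $\gamma_j'$ in the same way.

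\textit{Step 3: the limiting vector field.}
Let $\chi$ be a smooth vector field with flow $\Phi_t$, and put $z=\Phi_{t_j}x$. On the support of $\gamma_j^0$, the points $x,z,y_0,y_1$ are within $o(1)$ of each other. By Definition~\ref{def:tame}, uniformly there,
\[
c_j(x,y_1)-c_j(z,y_1)-c_j(x,y_0)+c_j(z,y_0)=4t_jA(x)[\chi(x),w]+o(t_j)|w| .
\]
Integrate Lemma~\ref{lem:cond}(i) against $\bar\mu_j$, and use \eqref{eq:Bcond} and Lemma~\ref{lem:Q}. For every Borel set $E\subset M^3$ we obtain
\begin{equation}\label{eq:key}
\frac4{t_j}\int_EA(x)[\chi,w]\,d\gamma_j^0\le1+2\cA(\chi,\chi)+o(1)\bigl(1+\lambda_j(M)\bigr).
\end{equation}
Choose finitely many smooth fields $\chi_i$ such that $\sum_i(A(x)[\chi_i(x),w])_+\ge|w|$ for all $x$ and $w$. For smooth $\phi\ge0$, apply \eqref{eq:key} to $\phi\chi_i$ with $E=\{A(x)[\chi_i,w]>0\}$, and sum over $i$:
\[
\int\phi\,d\lambda_j\le C\Bigl(1+\int\phi^2d\mu\Bigr)+o(1)\bigl(1+\lambda_j(M)\bigr).
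\]
The choice $\phi=1$ shows that $\lambda_j(M)$ is bounded. Let $\lambda_j\to\lambda$ weakly. Passing to the limit and rescaling $\phi$ gives $\int\phi\,d\lambda\le C\|\phi\|_{L^2(\mu)}$. So $\lambda$ has a density in $L^2(\mu)$, and $\Xi_j\to\xi\mu$ for a vector field $\xi\in L^2(\mu)$. Taking $E=M^3$ in \eqref{eq:key} gives $4\cA(\chi,\xi)\le1+2\cA(\chi,\chi)$. Letting $\chi\to\xi$ in $L^2(\mu)$, we find
\begin{equation}\label{eq:sharp}
2\cA(\xi,\xi)\le1 .
\end{equation}

The same argument with $\phi=1$ and the second claim of Lemma~\ref{lem:Q} shows that $\lambda_j'(M)$ is bounded. Let $\lambda_j'\to\lambda'$ and $\Xi_j'\to\Xi'$. The two mass bounds give
\[
N_j\le C\int\dist(y_0,y_1)\,d\gamma_j+C\int\dist(x_0,x_1)\,d\gamma_j'\le Ct_j .
\]
Consequently
\begin{equation}\label{eq:Bone}
N_j^2/j=o(t_j^2),\qquad\cB_j/t_j^2\to1 .
\end{equation}
By \eqref{eq:rep} and the Arzel\`a--Ascoli theorem, uniformly over $\|F\|_{C^2}\le1$,
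\begin{equation}\label{eq:limitF}
\frac1{t_j}\int F\,d\sigma_j\longrightarrow\int\nabla_2F(x,x)\cdot\xi(x)\,d\mu=\int\nabla_1F(x,x)\cdot d\Xi' .
\end{equation}
For $F(x,y)=\phi(x)(\psi(y)-\psi(x))$, the two differentials on the diagonal are $\phi\nabla\psi$ and $-\phi\nabla\psi$. Hence $\Xi'=-\xi\mu$. The choice $F(x,y)=\psi(y)$ shows that $\dv(\xi\mu)=0$ on $M$.

\textit{Step 4: the quadratic remainder.}
Use the first representation in \eqref{eq:rep} for one copy of $\sigma_j$, and the second for the other. The double difference factors:
\begin{equation}\label{eq:factor}
\iint a\,b_j\,d\sigma_j\,d\sigma_j=\iint\bigl[b_j(y_1,y')-b_j(y_0,y')\bigr]\bigl[a(x,x_1')-a(x,x_0')\bigr]\,d\gamma_j\,d\gamma_j' .
\end{equation}
Here $\gamma_j$ acts on $(x,y_0,y_1)$ and $\gamma_j'$ on $(y',x_0',x_1')$. Only first differences of the kernels appear. The kernels are uniformly Lipschitz, so the parts discarded in Step~2 contribute $o(t_j^2)$.

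Let $Z\subset M\times M$ be the union of the diagonal and the cut locus of $g$. It is closed, and its slices are Lebesgue-null. Since $\lambda\ll\vol$, we have $(\lambda\otimes\lambda')(Z)=0$. Off $Z$, the function $a$ is smooth. On compact subsets of the complement of $Z$, the functions $b_j(\cdot,y')$ are uniformly semiconcave and converge uniformly to $a(\cdot,y')$. Hence their differentials, where they exist, converge uniformly there as well.

Insert in \eqref{eq:factor} a continuous cutoff $\zeta(x,y')\in[0,1]$ that vanishes near $Z$. After division by $t_j^2$, this changes the integral by at most $C\iint(1-\zeta)\,d\lambda_j\,d\lambda_j'+o(1)$. Let $j\to\infty$, and then let $\zeta$ increase to the indicator of the complement of $Z$. Since $\Xi'=-\xi\mu$, we get
\[
\frac1{t_j^2}\iint a\,b_j\,d\sigma_j\,d\sigma_j\to-\mathcal C,\qquad
\mathcal C:=\iint\bigl(\nabla_1a(x,x')\cdot\xi(x)\bigr)\bigl(\nabla_2a(x,x')\cdot\xi(x')\bigr)d\mu\,d\mu .
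\]
By \eqref{eq:contra}, \eqref{eq:excess} and \eqref{eq:Bone}, we have $1+2\mathcal C\le0$. In particular, $\xi\ne0$. By \eqref{eq:A} and \eqref{eq:sharp},
\[
\iint\bigl(\nabla_1a\cdot\xi(x)+\nabla_2a\cdot\xi(x')\bigr)^2d\mu\,d\mu=2\cA(\xi,\xi)+2\mathcal C\le0 .
\]
Therefore
\begin{equation}\label{eq:killing}
\nabla_1a(x,x')\cdot\xi(x)+\nabla_2a(x,x')\cdot\xi(x')=0\qquad\mu\otimes\mu\text{-a.e.}
\end{equation}

\textit{Step 5: the field $\xi$ generates symmetries.}
Multiply \eqref{eq:killing} by $\nabla_1a(x,x')$ and integrate in $x'$:
\[
A(x)\xi(x)=-\int\nabla_1a(x,x')\,\bigl(\nabla_2a(x,x')\cdot\xi(x')\bigr)\,d\mu(x')\qquad\mu\text{-a.e.}
\]
This shows first that $\xi$ is bounded. By Lemma~\ref{lem:dist}(ii), it then shows that $\xi$ agrees $\mu$-a.e.\ with a Lipschitz vector field on $M$. Let $J_t$ be the flow of that field. Since $\dv(\xi\mu)=0$, uniqueness for the continuity equation with a Lipschitz field gives $(J_t)_\#\mu=\mu$. By Fubini's theorem and \eqref{eq:killing}, for $\mu\otimes\mu$-a.e.\ pair the Lipschitz function $t\mapsto a(J_tx,J_tx')$ has derivative zero a.e. By continuity, $J_t$ restricts to an element of $\cG$.

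Since $\theta_j\to\pi_\Delta$, we have, uniformly over $\|F\|_{C^2}\le1$,
\[
\frac1{t_j}\int F\,d(J_{t_j}\theta_j-\theta_j)\longrightarrow\int\nabla_1F(x,x)\cdot\xi(x)\,d\mu .
\]
This is the negative of the limit in \eqref{eq:limitF}. Hence $\|J_{t_j}\theta_j-\pi_j\|_*=o(t_j)$, and \eqref{eq:gauge} gives $\|\sigma_j\|_*=o(t_j)$. So the limit in \eqref{eq:limitF} vanishes for every $F$, which forces $\xi=0$. This contradicts Step~4.
\end{proof}

From now on, $\delta$ and $C$ depend only on $\bX,K,s,\varphi,\beta$. We take $\delta$ small enough for Theorem~\ref{thm:growth} and, in case (R), for Theorem~\ref{thm:map}.

\begin{corollary}[Uniqueness up to symmetry]\label{cor:unique}
Under Assumption~\ref{as:close} with $\delta$ small, the minimizers of $\cF_\eps$ form a single $\cG$-orbit for every $\eps\in[0,\delta]$. For $\eps=0$ they are induced by maps, which in case \textup{(R)} are $C^{1,\beta}$ diffeomorphisms.
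\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:growth} with a second minimizer in place of $\bar\theta$. The statement on maps is Theorem~\ref{thm:map} in case (R). In case (E), a sequence of counterexamples with $\delta_j\to0$ would contradict Lemmas~\ref{lem:reduce} and~\ref{lem:local}(iii).
\end{proof}

\begin{remark}
By \eqref{eq:density} and Lemma~\ref{lem:local}(ii), the Tsallis minimizers are supported, under the identification of Lemma~\ref{lem:reduce}, in a neighborhood of the diagonal that shrinks as $\delta\to0$. In this regime they are therefore both sparse and unique up to symmetry.
\end{remark}

\subsection{Lipschitz stability}

We allow the metrics to be perturbed as well as the measures. Let $(\tilde\cX,\tilde\mu)$ and $(\tilde\cY,\tilde\nu)$ be Polish probability spaces with bounded symmetric Borel kernels $\tilde a$ and $\tilde b$. These need not come from metrics. Let $\tilde\cF_\eps$ be the functional \eqref{eq:F} for these data. Choose $\bar\mu\in\Pi(\mu,\tilde\mu)$ and $\bar\nu\in\Pi(\nu,\tilde\nu)$, and put
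\[
\Delta_p:=\|a-\tilde a\|_{L^p(\bar\mu\otimes\bar\mu)}+\|b-\tilde b\|_{L^p(\bar\nu\otimes\bar\nu)}.
\]
For metric measure spaces $\tilde\bX,\tilde\bY$ and optimal choices of $\bar\mu,\bar\nu$, we have $\Delta_2=\GW(\bX,\tilde\bX)+\GW(\bY,\tilde\bY)$. A coupling $\tilde\pi\in\Pi(\tilde\mu,\tilde\nu)$ defines the extended coupling
\[
\bar\theta:=\bar\mu(dx\mid\tilde x)\,\bar\nu(dy\mid\tilde y)\,\tilde\pi(d\tilde x,d\tilde y).
\]
Following \cite{EN}, we call its projection $\theta\in\Pi(\mu,\nu)$ the \emph{shadow} of $\tilde\pi$.

\begin{theorem}[GW stability]\label{thm:stab}
Let Assumption~\ref{as:close} hold with $\delta$ small, and let $\eps\in[0,\delta]$ and $\eta\ge0$. Suppose that $\tilde\cF_\eps(\tilde\pi)\le\inf\tilde\cF_\eps+\eta$, and let $\theta$ be the shadow of $\tilde\pi$.
\begin{itemize}
\item[(i)] Some minimizer $\pi$ of $\cF_\eps$ satisfies
\[
W_1(\theta,\pi)\le N(\theta,\pi)\le C\bigl(\min\{\Delta_\infty,\Delta_2^{1/2}\}+\eta^{1/2}\bigr).
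\]
\item[(ii)] In case \textup{(R)} with $\eps=0$, some optimal map $T$ satisfies
\[
\Bigl(\int d_\cY(y,Tx)^2\,d\theta\Bigr)^{1/2}\le C\bigl(\Delta_2+\eta^{1/2}\bigr).
\]
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:growth}, there is a minimizer $\pi$ such that
\[
N^2\le C\mathsf e,\qquad\text{where }N:=N(\bar\theta,\pi),\quad\mathsf e:=\cF_\eps(\bar\theta)-\cF_\eps(\pi).
\]
Put $\bar\pi:=\bar\mu(d\tilde x\mid x)\,\bar\nu(d\tilde y\mid y)\,\pi(dx,dy)$. Both $\bar\theta$ and $\bar\pi$ belong to $\Pi(\bar\mu,\bar\nu)$. Their divergences from $\bar\mu\otimes\bar\nu$ equal the divergences of $\tilde\pi$ and $\pi$ from the respective product measures. Under $\bar\pi$, the law of $y$ given $\bar x$ is $\pi_x$, and the law of $x$ given $\bar y$ is $\pi^y$.

The law of $(\tilde x,\tilde y)$ under $\bar\pi$ is admissible for $\tilde\cF_\eps$, and its divergence is at most that of $\bar\pi$. Comparing it with $\tilde\pi$ gives
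\[
\mathsf e\le\eta+2\iint(\tilde a\tilde b-ab)\,d(\bar\theta\otimes\bar\theta-\bar\pi\otimes\bar\pi).
\]
Split
\[
\tilde a\tilde b-ab=(\tilde a-a)\,b+a\,(\tilde b-b)+(\tilde a-a)(\tilde b-b).
\]
By the Cauchy--Schwarz inequality, the last product contributes at most $4\Delta_2^2$. For the first two products, symmetry lets us replace the measure by $(\bar\theta-\bar\pi)\otimes(\bar\theta+\bar\pi)$. When the primed variables are fixed, $(\tilde a-a)b$ depends only on $\bar x$ and $y$, and its Lipschitz constant in $y$ is at most $C|\tilde a-a|$. The second product is treated in the same way. Hence
\begin{equation}\label{eq:master}
\begin{split}
\mathsf e\le\eta+4\Delta_2^2&+C\iint|\tilde a-a|(\bar x,\bar x')\,W_1(\theta_{\bar x},\pi_x)\,d\bar\mu\,d\bar\mu\\
&+C\iint|\tilde b-b|(\bar y,\bar y')\,W_1(\theta^{\bar y},\pi^y)\,d\bar\nu\,d\bar\nu .
\end{split}
\end{equation}
The two integrals sum to at most $\Delta_\infty N$, and also to at most $C\Delta_2$. Since $N^2\le C\mathsf e$ and $N$ is bounded, (i) follows.

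For (ii), let $T$ induce $\pi$, and put $N_2^2:=\int d_\cY(y,Tx)^2d\theta$. The conditional laws of $\pi$ are Dirac masses, so
\[
N=\int d_\cY(y,Tx)\,d\theta+\int d_\cX(x,T^{-1}y)\,d\theta .
\]
The representations \eqref{eq:rep} hold for $\sigma=\theta-\pi$, with the laws of $(x,Tx,y)$ and $(y,T^{-1}y,x)$ under $\theta$. The factorization \eqref{eq:factor} then gives $|\iint ab\,d\sigma\,d\sigma|\le CN^2$. By \eqref{eq:lin-growth} and \eqref{eq:expand},
\[
N_2^2\le C(\mathsf e+N^2)\le C\mathsf e .
\]
Since $T^{-1}$ is $2$-Lipschitz, the Cauchy--Schwarz inequality bounds the integrals in \eqref{eq:master} by $C\Delta_2N_2$. Thus $N_2^2\le C(\eta+\Delta_2^2+\Delta_2N_2)$, which proves (ii).
\end{proof}

\section{Sample complexity of Gromov--Wasserstein alignments}\label{sec:sample}

Let $\mu_n,\nu_n$ be the empirical measures of independent i.i.d.\ samples of size $n\ge2$ from $\mu,\nu$. Write
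\[
\omega_p:=W_p(\mu_n,\mu)+W_p(\nu_n,\nu).
\]
On a closed connected manifold with a positive Lipschitz density, the known matching bounds are
\begin{equation}\label{eq:rates}
\bE\,\omega_2^2\le C\begin{cases}n^{-1}\log n,&d=2,\\ n^{-2/d},&d\ge3,\end{cases}
\qquad
\bE\,\omega_\infty\le C\begin{cases}n^{-1/2}(\log n)^{3/4},&d=2,\\ (n^{-1}\log n)^{1/d},&d\ge3,\end{cases}
\end{equation}
with constants depending on the two spaces. See \cite{Ledoux,Borda} for the first bound and \cite{GGHS} for the second. The next theorem transfers these rates to the alignment.

\begin{theorem}[Rate of estimation of the optimal coupling]\label{thm:sample}
Let Assumption~\ref{as:close} hold with $\delta$ small. Let $\hat\pi$ be any minimizer of \eqref{eq:F} for the marginals $(\mu_n,\nu_n)$.
\begin{itemize}
\item[(i)] If $\eps\in[0,\delta]$, some minimizer $\pi$ of $\cF_\eps$ satisfies $W_1(\hat\pi,\pi)\le C\omega_\infty$.
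\item[(ii)] In case \textup{(R)}, let $T$ be an optimal map of the unregularized problem. For every $\eps\ge0$,
\[
\min_{I\in\cG}\int d_\cY\bigl(y,T(Ix)\bigr)^2d\hat\pi\le C\Bigl(\omega_2^2+\eps\,\frac{\varphi(n)}n\Bigr).
\]
\item[(iii)] In case \textup{(R)}, every sample-dependent coupling $\hat\theta\in\Pi(\mu_n,\nu_n)$ satisfies
\[
\bE\int d_\cY(y,Tx)^2\,d\hat\theta\ge\tfrac1{10}\,\bE\,\omega_2^2 .
\]
\end{itemize}
In particular, if $\cG$ is trivial and $\eps=0$, the expected error in \textup{(ii)} is of exact order $\bE\,\omega_2^2$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:stab} to the empirical spaces, with $\bar\mu,\bar\nu$ optimal for $W_p$. The kernels are Lipschitz, so $\Delta_p\le C\omega_p$. For (i), take $p=\infty$ and note that the shadow $\theta$ of $\hat\pi$ satisfies $W_1(\hat\pi,\theta)\le\omega_\infty$.

For (ii), every coupling of $\mu_n$ and $\nu_n$ has density at most $n$ with respect to $\mu_n\otimes\nu_n$. Since $\varphi$ is convex and $\varphi(0)\le0$, its divergence is at most $\varphi(n)/n$. So $\hat\pi$ solves the unregularized empirical problem up to an error $\eta=\eps\varphi(n)/n$. Apply Theorem~\ref{thm:stab}(ii) with $p=2$. By Corollary~\ref{cor:unique}, the map it provides has the form $T'=T\circ I$. To finish, take $L^2(\bar\theta)$ norms in
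\[
d_\cY(\tilde y,T'\tilde x)\le d_\cY(\tilde y,y)+d_\cY(y,T'x)+2d_\cX(x,\tilde x).
\]

For (iii), the integral is at least $W_2^2(T_\#\mu_n,\nu_n)$. Average over the first sample. Since $W_2^2$ is convex in each argument and $T_\#\mu=\nu$, the expectation is at least $\bE W_2^2(\nu,\nu_n)$. The same argument with the $2$-Lipschitz map $T^{-1}$ gives the lower bound $\frac14\bE W_2^2(\mu_n,\mu)$. Together these give (iii).
\end{proof}

\begin{remark}
The pairwise distances within each sample need not be known exactly. Suppose that the matrices of values of $a$ and $b$ are replaced by symmetric estimates with root mean square error at most $e_n$. Then $\Delta_2\le C\omega_2+2e_n$, and Theorem~\ref{thm:sample}(ii) holds with the extra term $Ce_n^2$.
\end{remark}

\appendix
\section{Omitted proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:dist}]
Let $q=\frac12d_h^2$. We use three standard facts of comparison geometry \cite{Petersen}. They hold in the fixed charts with uniform constants, because the Christoffel symbols are bounded.
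\begin{itemize}
\item The function $q$ is $C$-Lipschitz and $C$-semiconcave in each variable. Hence $\nabla_1q(\cdot,z)$ and $\nabla_2q(x,\cdot)$ have $BV$ norm at most $C$.
\item The injectivity radius is bounded below. For some uniform $r_0>0$, the function $q$ is smooth on $\{d_h<r_0\}$ with bounded second derivatives.
\item The time-one geodesic flow is $C$-Lipschitz on covectors of length at most the diameter. This follows from the Jacobi equation.
\end{itemize}
Since $a=(2q)^{s/2}$, the second derivatives of $a$ are bounded by $C/d_h$ on $\{0<d_h<r_0\}$. This bound is integrable in either variable because $d\ge2$. Together with the first fact, this gives (i).

We next prove (ii) with $q$ in place of $a$. In a product of charts, write $V=\nabla_1q$ and $W=\nabla_2q$. For each $x$, these are defined for a.e.\ $z$. Off the cut locus, the time-one geodesic flow sends $(z,-W(x,z))$ to $(x,V(x,z))$. Hence
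\begin{equation}\label{eq:flow}
|V(x,z)-V(\tilde x,\tilde z)|\le C\bigl(|z-\tilde z|+|W(x,z)-W(\tilde x,\tilde z)|\bigr).
\end{equation}
Take $\tilde x=x$ and integrate difference quotients in $z$. Since $W(x,\cdot)$ is bounded in $BV$, so is $V(x,\cdot)$, uniformly in $x$.

Let $\chi$ be a smooth vector field with $|\chi|\le1$, compactly supported in the chart for $z$. Put $x_t=x+t(\tilde x-x)$. Then
\begin{align*}
\int\chi(z)\cdot\bigl(W(\tilde x,z)-W(x,z)\bigr)dz
&=-\int\bigl(q(\tilde x,z)-q(x,z)\bigr)\dv\chi(z)\,dz\\
&=-\int_0^1\!\!\int(\tilde x-x)\cdot V(x_t,z)\,\dv\chi(z)\,dz\,dt\le C|\tilde x-x|,
\end{align*}
by the $BV$ bound for $V(x_t,\cdot)$. Taking the supremum over $\chi$ gives $\|W(\tilde x,\cdot)-W(x,\cdot)\|_{L^1}\le C|\tilde x-x|$. By \eqref{eq:flow} with $\tilde z=z$, the same bound holds for $V$.

It remains to pass to $a$, and we may assume that $|x-\tilde x|$ is small. On $\{z:d_h(x,z)\ge r_0/2\}$, use $\nabla_ia=s\,d_h^{s-2}\nabla_iq$. On the complement, the integrand in (ii) is at most $C|x-\tilde x|\int_0^1d_h(x_t,z)^{-1}dt$, whose integral in $z$ is at most $C|x-\tilde x|$.
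\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
In case (E), embed a neighborhood of $\cX$ isometrically in a large flat torus $M$, and let $g_j=h_j=g$ be the flat metric.

In case (R) we use the Cheeger--Gromov compactness theorem \cite{GreeneWu,Petersen}. It states that a sequence of closed $d$-manifolds with bounded sectional curvature, bounded diameter and volume bounded below has a subsequence whose metrics, pulled back to one manifold, converge in $C^{1,1/2}$. We may thus write $\bX_j=(M,g_j,\mu_j)$ and $\bY_j=(M',h_j,\nu_j)$, with smooth metrics converging in $C^1$ to $C^{1,1/2}$ metrics $g$ and $h$. If $\bX_j$ is fixed, we leave it unchanged. The densities are uniformly Lipschitz and bounded above and below, so they converge uniformly along a subsequence.

In both cases there are couplings of $\mu_j$ and $\nu_j$ with $\cE\to0$. Partition the two manifolds into finitely many cells of diameter at most $\rho$, so that the nonzero $\mu_j$-masses of the cells are bounded below. On each product of cells, replace the coupling by the multiple of $\mu_j\otimes\nu_j$ with the same mass. This keeps the marginals, changes $\cE$ by $O(\rho)$, and gives a density bounded uniformly in $j$. Since $\eps_j\to0$ and $\rho$ is arbitrary, $\cF_{\eps_j}(\pi_j)\to0$.

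A weak limit of $\pi_j$ therefore has zero distortion, and is induced by a measure-preserving isometry $I$. In case (E), relabel the points of $\cX$ by $I$. In case (R), an isometry between $C^{1,1/2}$ metrics is a $C^2$ diffeomorphism \cite{CH,Taylor}. Pull $(h_j,\nu_j)$ back to $M$ by smooth diffeomorphisms that converge to $I$ in $C^2$. In both cases we obtain (i), (iii) and $\pi_j\to\pi_\Delta$.

It remains to check tameness. Condition (a) is clear. With $a_j=d_{g_j}^s$ and $b_j=d_{h_j}^s$, differentiation under the integral gives
\begin{align*}
\nabla_1c_{\pi_j}(x,y)&=4\int\bigl(a_j(x,x')-b_j(y,y')\bigr)\nabla_1a_j(x,x')\,d\pi_j(x',y'),\\
A_j(x,y)&=\int\nabla_1a_j(x,x')\otimes\nabla_1b_j(y,y')\,d\pi_j(x',y'),
\end{align*}
and a similar formula for $\nabla_2c_{\pi_j}$. The marginals of $\pi_j$ have bounded densities, so Lemma~\ref{lem:dist}(ii) gives (b).

The costs converge uniformly to
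\[
c(x,y)=2\int\bigl(a(x,z)-a(y,z)\bigr)^2d\mu(z),\qquad a=d_g^s .
\]
If $c(x,y)=0$ and $x\in\cX$, the choice $z=x$ shows that $y=x$. The function $c$ is also the uniform limit of $2\int(a_j(x,z)-a_j(y,z))^2d\mu(z)$, and these costs satisfy (b) too. Hence
\[
A(x)=\lim_j\int\nabla_1a_j(x,z)\otimes\nabla_1a_j(x,z)\,d\mu(z).
\]
This form is symmetric, and it equals \eqref{eq:A} when $g_j=g$. For a unit vector $e$ and $\eta>0$, consider the set $\{z:|\nabla_1a_j(x,z)\cdot e|\le\eta\}$. It is the image, under the exponential map of $g_j$ at $x$, of a set whose Lebesgue measure tends to zero with $\eta$, uniformly in $j$ and $e$. That map has bounded Jacobian, and $\mu$ has bounded density. So for small $\eta$ the set has $\mu$-measure at most $1/2$, and $A(x)[e,e]\ge\eta^2/2$. This proves (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
If $\eps_j=0$, comparison with couplings that converge to $\pi_\Delta$ gives $\int c\,d\pi_j\to0$. Hence $\pi_j\to\pi_\Delta$.

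(i) Extend $u_j,v_j$ to uniformly Lipschitz functions on $M$, and normalize $u_j$ to vanish at a fixed point of $\cX$. If $\eps_j=0$, then $R_j$ vanishes somewhere. If $\eps_j>0$, the density \eqref{eq:density} has mean one, so $\min R_j\le-\eps_j\le\max R_j$. In both cases $v_j$ is bounded. Let $(u,v)$ be a uniform limit along a subsequence.

Suppose that $u(x)+v(y)>c(x,y)$ for some $x,y\in\cX$. Then, for some $\kappa>0$ and large $j$, we have $R_j\le-\kappa$ on a product of balls whose $\mu_j\otimes\nu_j$-mass is bounded below. This is impossible if $\eps_j=0$. If $\eps_j>0$, it makes the mass of $\pi_j$ tend to infinity by \eqref{eq:density}. Next suppose that $u(x)+v(x)<0$ for some $x\in\cX$. Then $R_j\ge\kappa>0$ on a neighborhood of $(x,x)$, whose $\pi_j$-mass therefore tends to zero. This contradicts $\pi_j\to\pi_\Delta$.

Thus $v=-u$ on $\cX$, and $u(x)-u(y)\le c(x,y)\le C\dist(x,y)^2$ for $x,y\in\cX$. Since $\cX$ is the closure of a connected open set, $u$ is constant on $\cX$. By the normalization, $u=v=0$ there. This proves (i).

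(ii) This follows from (i) and the positivity of $c$ on $\cX\times\cX$ off the diagonal.

(iii) In a chart around $x$, for $y_0,y_1\in B(x,\rho_0)$,
\[
\nabla_1c_j(x,y_1)-\nabla_1c_j(x,y_0)=-4\bar A\,(y_1-y_0),\qquad|\bar A-A(x)|\le C\rho_0+o(1).
\]
The matrix $\bar A$ is invertible for small $\rho_0$ and large $j$, which proves injectivity. Now let $\eps_j=0$. For $\mu_j$-a.e.\ $x$, the function $u_j$ is differentiable at $x$, and $x$ is a density point of $\cX_j$. At such a point, any $y\in\cY_j$ with $R_j(x,y)=0$ satisfies $\nabla_1c_j(x,y)=\nabla u_j(x)$. By (ii), it also lies in $B(x,\rho_0)$. So there is at most one such $y$. Every solution of \eqref{eq:OT} is therefore carried by the same graph, and the solution is unique.
\end{proof}

\end{document}
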